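\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}{\widehat\nu}
\newcommand{\hr}{\widehat\rho}

\begin{document}

\title[Generalized Bessel Functions via Least Action]{Asymptotics of Generalized Bessel Functions via Least Action: A Short Proof}
\author{Claude}
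\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and McSwiggen derived a variational formula for the large-$N$ limit of generalized Bessel functions of types $B$, $C$ and $D$ from a large deviations principle for a measure-valued process. We give a short direct proof. In every fixed rank, we express the logarithm of a generalized Bessel function through the least action of a classical Calogero--Moser system, with an explicit error. We then pass to the continuum limit of this action using Jensen's inequality and Fatou's lemma. The proof covers all positive multiplicities. It also identifies a correction due to outlying coordinates, which cannot be omitted if the second moments of the arguments are only assumed to be bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many questions in random matrix theory and asymptotic representation theory come down to the size of a special function of $N$ variables when $N$ is large. The model example is the Harish-Chandra--Itzykson--Zuber integral. Matytsin \cite{Mat} predicted that its logarithm is governed, at order $N^2$, by the least action of a one-dimensional fluid, and Guionnet and Zeitouni \cite{GZ} put the prediction on a rigorous footing. Guionnet and Huang \cite{GH} treated rectangular spherical integrals. All of these integrals are generalized Bessel functions in the sense of Dunkl theory, and Huang and McSwiggen \cite[Theorem 3.2]{HM} extended the formula to such functions for the root systems $B_N$, $C_N$ and $D_N$. Their theorem is the subject of this paper.

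The proof in \cite{HM} rests on the large deviations principle of \cite{GH} for the empirical measure of the Dyson Bessel process, together with a formula for its rate function. That principle in turn requires large deviations for Dyson Brownian motion, an approximation of measure-valued paths by paths with smooth drift, a uniqueness theorem for McKean--Vlasov equations, and a change of measure that is singular at the origin. For Dyson Brownian motion, Bertucci, Lions and Souganidis \cite{BLS} have recently announced another route, through a Hamilton--Jacobi--Bellman equation in infinite dimensions.

A much shorter argument is known at a heuristic level. Bun, Bouchaud, Majumdar and Potters \cite{BBMP} replace the $N$-particle diffusion by its most likely trajectory, and only afterwards let $N\to\infty$. Menon \cite{Men} discusses the resulting link with the Calogero--Moser system. Our aim is to show that convexity turns both steps into proofs. The main observation is that a controlled radial Dunkl process stays within mean distance $\sqrt N$ of the \emph{noiseless} $N$-particle system driven by the same control, however irregular the control may be. The natural length scale of the problem is $N$, so the noise can be discarded before any limit is taken.

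\subsection{Summary of contributions}

The first result holds for every reduced root system.

\begin{thm}[Informal version of Theorem \ref{t:finite}]
Up to explicit terms, $-\log J_{k,x}(y)$ is the least Calogero--Moser action of a path from $x$ to $y$ in the Weyl chamber. In rank $N$ the error is at most $7R\sqrt N+\log|W|$, where $R$ is an explicit measure of the size of $x$ and $y$ and of their proximity to the walls.
\end{thm}

Letting $N\to\infty$ gives the theorem of Huang and McSwiggen, in the following form.

\begin{thm}[Informal version of Theorem \ref{t:main}]
Under the hypotheses of \cite[Theorem 3.2]{HM}, with the condition $k\ge1/2$ relaxed to $k>0$,
\[
\frac1{N^2}\log J_{k,x}(y)=I(\hn_A,\hn_B)+\beta\Delta_N+o(1).
\]
Here $I$ is the functional of \cite{HM}, and $\Delta_N$ is the part of the scaled inner product of the ordered arguments that is lost in the weak limit.
\end{thm}

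The statement in \cite{HM} has no term $\Delta_N$. This term tends to zero as soon as one of the two sequences of empirical measures is uniformly square integrable, but Remark \ref{r:outlier} shows that it is needed in general. Theorem \ref{t:main} thus proves the formula of \cite{HM} in every case where it is true, and gives the correct asymptotics in the remaining cases. We do not address the other results of \cite{HM}.

Several ingredients come from earlier work. Reading $J$ off a transition density and then using its continuity is the strategy of \cite{GZ,GH,HM}, and our evaluation of the additive constant is the same Stirling computation as in \cite{HM}. The entropy argument in Lemma \ref{l:noise} is the standard one behind the formulae of F\"ollmer and Bou\'e--Dupuis \cite{Fol,BD,Leh}. Monotonicity of the logarithmic drift is a classical tool \cite{CL}, and a coupling argument also appears in the lower bound of \cite{GH}. Proposition \ref{p:action} is close to a theorem of Maillard and Mourrat \cite{MM}, who prove convergence of a regularized nearest-neighbor discretization of Matytsin's action, for compactly supported endpoint densities in $L^3$. See also \cite{ABB} for general convergence results for actions of this kind. None of the large-$N$ results of these papers is used below.

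\subsection{Organization of the paper}

Section \ref{s:prelim} lists the facts about Dunkl theory that we use, all of which concern a fixed rank. Section \ref{s:finite} compares the generalized Bessel function with the classical action, and Section \ref{s:limit} takes the large-$N$ limit. Appendix \ref{s:app} contains the routine translation of the fluid action into quantile coordinates.

\section{Preliminaries on Dunkl theory}\label{s:prelim}

\subsection{Root systems and the logarithmic potential}

Let $\Phi$ be a reduced root system spanning $\R^N$, with reflections $s_v$ for $v\in\Phi$, Weyl group $W$, positive roots $\Phi^+$ and \emph{open} Weyl chamber $\cC$. Let $k:\Phi\to(0,\infty)$ be $W$-invariant, and put
\[
\kappa=\sum_{v\in\Phi^+}k_v,\qquad
\phi(z)=-\sum_{v\in\Phi^+}k_v\log\langle v,z\rangle,\quad z\in\cC.
\]
Then $\phi$ is convex, $\langle z,\nabla\phi(z)\rangle=-\kappa$, and $\phi(z+\xi)\le\phi(z)$ for $\xi\in\cC$. We also have the classical identity
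\begin{equation}\label{e:CM}
|\nabla\phi(z)|^2=\sum_{v\in\Phi^+}\frac{k_v^2|v|^2}{\langle v,z\rangle^2}.
\end{equation}
Indeed, the sum of the cross terms is $W$-invariant, so its product with $\prod_{v\in\Phi^+}\langle v,z\rangle$ is an alternating polynomial of degree less than $|\Phi^+|$. Such a polynomial vanishes on every reflecting hyperplane and is therefore zero. By \eqref{e:CM}, the function $|\nabla\phi|^2$ is convex on $\cC$.

\subsection{Generalized Bessel functions}

For $x\in\R^N$, the Dunkl kernel $E_{k,x}$ is the unique analytic function $f$ with $f(0)=1$ and
\[
\partial_\xi f(z)+\sum_{v\in\Phi^+}k_v\langle v,\xi\rangle\frac{f(z)-f(s_vz)}{\langle v,z\rangle}=\langle x,\xi\rangle f(z)\qquad\text{for all }\xi\in\R^N.
\]
The generalized Bessel function $J_{k,x}(y)=|W|^{-1}\sum_{w\in W}E_{k,x}(wy)$ is symmetric in $x,y$ and $W$-invariant in each. By a theorem of R\"osler \cite{Ros99}, $J_{k,x}(y)=\int e^{\langle\xi,y\rangle}\mu_x(\rd\xi)$ for a probability measure $\mu_x$ supported in $\{|\xi|\le|x|\}$. Consequently
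\begin{equation}\label{e:lip}
|\log J_{k,x}(y)-\log J_{k,x}(y')|\le|x|\,|y-y'|,\qquad |\log J_{k,x}(y)|\le|x|\,|y|.
\end{equation}

\subsection{The radial Dunkl process}

Let $(B_t)_{0\le t\le1}$ be a standard Brownian motion in $\R^N$ under $\bP$, with its completed natural filtration. By \cite[Theorem 1]{Dem}, the radial Dunkl process started at $x\in\cC$ is the unique strong solution in $\overline\cC$ of
\[
\rd X_t=\rd B_t-\nabla\phi(X_t)\,\rd t,\qquad X_0=x.
\]
In particular, almost surely $X_t\in\cC$ for almost every $t$ and the drift is integrable in time. The density of $X_1$ is \cite{Ros98,RV}
\begin{equation}\label{e:density}
p(z)=c_k\,e^{-(|x|^2+|z|^2)/2-2\phi(z)}J_{k,x}(z),\qquad
c_k^{-1}=\int_\cC e^{-|z|^2/2-2\phi(z)}\,\rd z.
\end{equation}

\subsection{Types $B$, $C$ and $D$}\label{s:BCD}

For $D_N$ we take the positive roots $e_j\pm e_i$, $i<j$, with multiplicity $\beta/2>0$, and we set $\alpha_N=0$. For $B_N$ we add the roots $e_i$, with multiplicity $\beta N\alpha_N/2>0$. The chambers are $\{|z_1|<z_2<\dots<z_N\}$ and $\{0<z_1<\dots<z_N\}$ respectively. Passing from $B_N$ to $C_N$ replaces $e_i$ by $2e_i$ and does not change $J$, so type $C$ needs no separate treatment. We have $\kappa=\frac{\beta N}2(N-1+N\alpha_N)$, and the Laguerre form of Selberg's integral \cite{Mac} gives, in type $B$,
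\begin{equation}\label{e:selberg}
c_k^{-1}=\frac{2^{\kappa-N/2}}{N!}\prod_{j=1}^N
\frac{\Gamma\big(1+\frac\beta2j\big)\,\Gamma\big(\frac12+\frac\beta2(N\alpha_N+j-1)\big)}{\Gamma\big(1+\frac\beta2\big)}.
\end{equation}
In type $D$ the right-hand side is multiplied by $2$.

\section{Generalized Bessel functions and the classical action}\label{s:finite}

In this section $\Phi$ is arbitrary. A \emph{path} is a function $\gamma\in H^1([0,1];\R^N)$ with values in $\cC$. For $x,y\in\cC$, define
\[
\cA(x,y)=\inf_{\gamma_0=x,\ \gamma_1=y}\ \frac12\int_0^1\big(|\dot\gamma_t|^2+|\nabla\phi(\gamma_t)|^2\big)\,\rd t.
\]
In view of \eqref{e:CM}, this is a Calogero--Moser action. Expanding the square shows that
\begin{equation}\label{e:S}
S(x,y):=\inf_{\gamma_0=x,\ \gamma_1=y}\ \frac12\int_0^1|\dot\gamma_t+\nabla\phi(\gamma_t)|^2\,\rd t=\cA(x,y)+\phi(y)-\phi(x).
\end{equation}

\begin{thm}\label{t:finite}
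Let $x,y\in\cC$ and $R=|x|+|y|+|\nabla\phi(x)|+|\nabla\phi(y)|$. Then
\[
\Big|\log\big((2\pi)^{N/2}c_kJ_{k,x}(y)\big)-\frac{|x|^2+|y|^2}2-\phi(x)-\phi(y)+\cA(x,y)\Big|\le7R\sqrt N+\log|W|.
\]
\end{thm}

We prove two lemmas first. The first one removes the noise.

\begin{lem}\label{l:noise}
If $g:\R^N\to(-\infty,0]$ is $L$-Lipschitz, then
\[
\Big|\log\bE\,e^{g(X_1)}-\sup_{z\in\cC}\big[g(z)-S(x,z)\big]\Big|\le L\sqrt N.
\]
\end{lem}

\begin{proof}
\emph{Coupling.} Let $u$ be progressively measurable with $\int_0^1|u_t|^2\rd t<\infty$ almost surely. Suppose that $B'_t=B_t-\int_0^tu_s\,\rd s$ is a Brownian motion under a probability measure $\bQ$ equivalent to $\bP$. For each sample point, solve
\[
\dot\gamma_t=u_t-\nabla\phi(\gamma_t),\qquad\gamma_0=x.
\]
As long as the solution exists,
\[
\frac{\rd}{\rd t}|\gamma_t|^2\le|\gamma_t|^2+|u_t|^2+2\kappa,\qquad
\frac{\rd}{\rd t}\phi(\gamma_t)\le\frac{|u_t|^2}4.
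\]
So $\gamma$ stays in a compact subset of $\cC$, and it is an adapted path defined on all of $[0,1]$. The control cancels in $X-\gamma$, and It\^o's formula gives
\[
\rd|X_t-\gamma_t|^2=2\langle X_t-\gamma_t,\rd B'_t\rangle-2\langle X_t-\gamma_t,\nabla\phi(X_t)-\nabla\phi(\gamma_t)\rangle\,\rd t+N\,\rd t.
\]
The middle term is nonpositive because $\phi$ is convex. The stochastic integral is then a $\bQ$-local martingale bounded below by $-N$, hence a supermartingale. Therefore $\bE_\bQ|X_1-\gamma_1|^2\le N$, and
\begin{equation}\label{e:couple}
\bE_\bQ|g(X_1)-g(\gamma_1)|\le L\sqrt N.
\end{equation}

\emph{Lower bound.} Given a deterministic path $\gamma$ from $x$ to $z$, take $u=\dot\gamma+\nabla\phi(\gamma)$ and the Cameron--Martin density $\rd\bQ/\rd\bP=\exp(\int_0^1\langle u,\rd B\rangle-\frac12\int_0^1|u|^2)$. By Jensen's inequality and \eqref{e:couple},
\[
\log\bE\,e^{g(X_1)}\ge\bE_\bQ\Big[g(X_1)-\log\frac{\rd\bQ}{\rd\bP}\Big]\ge g(z)-\frac12\int_0^1|u_t|^2\rd t-L\sqrt N.
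\]
Now optimize over $\gamma$ and $z$.

\emph{Upper bound.} Take $\rd\bQ/\rd\bP=e^{g(X_1)}/\bE\,e^{g(X_1)}$, and let $Z_t$ be its density process, a bounded positive martingale. By martingale representation, $\rd Z_t=Z_t\langle u_t,\rd B_t\rangle$ with $\int_0^1|u|^2<\infty$ almost surely. By Girsanov's theorem the coupling applies to $(u,\bQ)$, and $\log Z_t=\int_0^t\langle u,\rd B'\rangle+\frac12\int_0^t|u|^2$. With $\tau=1\wedge\inf\{t:\int_0^t|u|^2\ge m\}$, convexity of $r\log r$ gives
\[
\frac12\,\bE_\bQ\int_0^\tau|u_t|^2\rd t=\bE[Z_\tau\log Z_\tau]\le\bE[Z_1\log Z_1]=\bE_\bQ\,g(X_1)-\log\bE\,e^{g(X_1)}.
\]
Letting $m\to\infty$ and using \eqref{e:couple}, we get
\[
\log\bE\,e^{g(X_1)}\le\bE_\bQ\Big[g(\gamma_1)-\frac12\int_0^1|u_t|^2\rd t\Big]+L\sqrt N.
\]
By \eqref{e:S}, the bracket is almost surely at most $g(\gamma_1)-S(x,\gamma_1)$.
\end{proof}

\begin{lem}\label{l:slope}
With $R$ as in Theorem \ref{t:finite}, $S(x,z)\ge S(x,y)-3R|z-y|$ for all $z\in\cC$.
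\end{lem}

\begin{proof}
Since $|\nabla\phi|^2$ is convex, so is $\cA(x,\cdot)$, and the straight path gives $\cA(x,y)\le R^2/2$. For $z\ne y$ and small $\tau>0$, let $y_\tau$ be the point of the segment $[y,z]$ at distance $\tau R$ from $y$. Traverse a path from $x$ to $y_\tau$ in time $1-\tau$, and then move straight to $y$ in time $\tau$. This gives
\[
\cA(x,y)\le\frac{\cA(x,y_\tau)}{1-\tau}+\tau R^2+o(\tau),\qquad\text{hence}\qquad
\cA(x,y_\tau)\ge\cA(x,y)-\tfrac32\tau R^2-o(\tau).
\]
By convexity, $\cA(x,z)\ge\cA(x,y)-\frac32R|z-y|$ and $\phi(z)\ge\phi(y)-R|z-y|$. Add these inequalities and use \eqref{e:S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
Take $g(z)=-3R|z-y|$. By Lemma \ref{l:slope}, the supremum in Lemma \ref{l:noise} is attained at $z=y$, so
\begin{equation}\label{e:laplace}
\big|\log\bE\,e^{g(X_1)}+S(x,y)\big|\le3R\sqrt N.
\end{equation}
For $z=y+\xi\in\cC$, formula \eqref{e:density} gives
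\[
\log\frac{p(z)}{p(y)}=-\frac{|\xi|^2}2+\Big[\log\frac{J_{k,x}(z)}{J_{k,x}(y)}-\langle y,\xi\rangle\Big]+2\big[\phi(y)-\phi(z)\big].
\]
By \eqref{e:lip}, the first bracket has absolute value at most $R|\xi|$. The second is at most $R|\xi|$, and it is nonnegative when $\xi\in\cC$. Hence
\[
\int_\cC e^{-4R|\xi|-|\xi|^2/2}\,\rd\xi\le\frac{\bE\,e^{g(X_1)}}{p(y)}\le(2\pi)^{N/2}.
\]
By $W$-invariance and Jensen's inequality for the standard Gaussian measure, the left-hand side is at least $|W|^{-1}(2\pi)^{N/2}e^{-4R\sqrt N}$. Together with \eqref{e:laplace}, this yields
\[
\big|\log\big((2\pi)^{N/2}p(y)\big)+S(x,y)\big|\le7R\sqrt N+\log|W|.
\]
Substituting \eqref{e:density} and \eqref{e:S} gives the theorem.
\end{proof}

\section{Large-$N$ asymptotics}\label{s:limit}

Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2=L^2(0,1)$, and let $\cQ\subset L^2$ be the cone of nonnegative nondecreasing functions. Every symmetric probability measure on $\R$ with finite second moment is the law of $\pm T(s)$ for a unique $T\in\cQ$, where $s$ is uniform on $(0,1)$ and the sign is fair and independent. We call $T$ its \emph{profile}. We identify $a\in\R^N$ with the function equal to $a_i$ on the cell $\Lambda_i=(\frac{i-1}N,\frac iN]$, so that $\|a\|^2=|a|^2/N$. Finally, $\Sigma(\nu)=\iint\log|z-z'|\,\rd\nu(z)\,\rd\nu(z')$.

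\begin{thm}\label{t:main}
Let $\Phi=B_N$, $C_N$ or $D_N$, with multiplicities as in Section \ref{s:BCD}, where $\beta>0$ is fixed and $\alpha_N\to\alpha\in[0,\infty)$. For each $N$ take $x,y\in\R^N$, and let $a=a^N$ and $b=b^N$ be the increasing rearrangements of $(|x_i|/\sqrt{\beta N})_i$ and $(|y_i|/\sqrt{\beta N})_i$. Assume that the measures
\[
\hn_A^N=\frac1{2N}\sum_i(\delta_{a_i}+\delta_{-a_i}),\qquad
\hn_B^N=\frac1{2N}\sum_i(\delta_{b_i}+\delta_{-b_i})
\]
have bounded second moments and converge weakly to $\hn_A$ and $\hn_B$. For $C=A,B$, assume that $\Sigma(\hn_C)>-\infty$ and, if $\alpha>0$, that $\hn_C(\log|z|)>-\infty$. Let $T_A,T_B$ be the profiles of $\hn_A,\hn_B$. Then
\begin{equation}\label{e:main}
\frac1{N^2}\log J_{k,x}(y)=I(\hn_A,\hn_B)+\beta\Delta_N+o(1),\qquad \Delta_N=(a,b)-(T_A,T_B),
\end{equation}
where $I(\hn_A,\hn_B)$ is the finite number given by
\begin{align}
I(\hn_A,\hn_B)&=-\frac\beta2\cA_\infty+\frac\beta2\sum_{C=A,B}\big[\hn_C(z^2-\alpha\log|z|)-\Sigma(\hn_C)\big]-\fC(\alpha,\beta),\notag\\
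\fC(\alpha,\beta)&=\frac\beta4\big(3(\alpha+1)+\alpha^2\log\alpha-(\alpha+1)^2\log(\alpha+1)\big),\notag\\
\cA_\infty&=\inf\int_0^1\!\!\int_\R\Big(u_t^2\,\hr_t+\frac{\pi^2}3\hr_t^{\,3}+\frac{\alpha^2}4\frac{\hr_t}{z^2}\Big)\,\rd z\,\rd t.\label{e:fluid}
\end{align}
The infimum is over weakly continuous families $(\hr_t)_{0<t<1}$ of symmetric probability densities that tend weakly to $\hn_A$ as $t\to0$ and to $\hn_B$ as $t\to1$, together with weak solutions $u$ of $\partial_t\hr+\partial_z(\hr u)=0$. Terms with a factor $\alpha$ are omitted when $\alpha=0$.

In particular, $N^{-2}\log J_{k,x}(y)\to I(\hn_A,\hn_B)$ if and only if $\Delta_N\to0$. This holds whenever $\hn_C^N(z^2)\to\hn_C(z^2)$ for at least one of $C=A,B$.
\end{thm}

\begin{remark}\label{r:outlier}
Fix $M\ge1$, and take $a_i=b_i=i/N$ for $i<N$ and $a_N=b_N=M\sqrt N$. All the hypotheses hold, both limiting measures are uniform on $[-1,1]$, and $\Delta_N\to M^2$. So the limit is not determined by $\hn_A$ and $\hn_B$.

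This can be checked without our theorem. For $\beta=2$ and $\alpha_N=1/(2N)$, the function $J_{k,x}(y)$ is the average of $\exp\operatorname{Re}\operatorname{Tr}(\operatorname{diag}(x)U\operatorname{diag}(y)V^*)$ over independent Haar unitaries $U,V$. The event $\operatorname{Re}(U_{NN}\overline{V_{NN}})\ge1/2$ has probability $e^{-O(N)}$, and on it the exponent is at least $(M^2-3M-1)N^2$.
\end{remark}

\subsection{Quantile coordinates}

Put $z=\sqrt{\beta N}\,q$ with $q\in\cC$. Then $|z|^2=\beta N^2\|q\|^2$, and the definition of $\phi$ and \eqref{e:CM} give
\begin{equation}\label{e:scale}
\phi(z)=-\frac{\beta N^2}2\cH_N(q)-\frac\kappa2\log(\beta N),\qquad|\nabla\phi(z)|^2=\beta N^2\,\cU_N(q),
\end{equation}
where
\begin{align*}
\cH_N(q)&=\frac1{N^2}\sum_{i<j}\log(q_j^2-q_i^2)+\frac{\alpha_N}N\sum_i\log q_i,\\
\cU_N(q)&=\frac1{2N^3}\sum_{i<j}\frac1{(q_j-q_i)^2}+\frac1{2N^3}\sum_{i<j}\frac1{(q_j+q_i)^2}+\frac{\alpha_N^2}{4N}\sum_i\frac1{q_i^2}.
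\end{align*}
The terms containing $\alpha_N$ are absent in type $D$. For $a,b\in\cC$ it follows that
\begin{equation}\label{e:AN}
\cA\big(\sqrt{\beta N}a,\sqrt{\beta N}b\big)=\frac{\beta N^2}2\cA_N(a,b),\qquad
\cA_N(a,b)=\inf\int_0^1\big(\|\dot T_t\|^2+\cU_N(T_t)\big)\,\rd t,
\end{equation}
with the infimum over paths $T$ from $a$ to $b$. The fluid action has the same form. Below, a dot denotes the derivative in $t$, and a prime denotes the almost everywhere derivative in $s$.

\begin{lem}\label{l:lagr}
For $T\in\cQ$, put $\cU(T)=\int_0^1\big(\frac{\pi^2}{12}T'(s)^{-2}+\frac{\alpha^2}4T(s)^{-2}\big)\rd s$. Then
\begin{equation}\label{e:lagr}
\cA_\infty=\inf\int_0^1\big(\|\dot T_t\|^2+\cU(T_t)\big)\,\rd t,
\end{equation}
where the infimum is over $\cQ$-valued curves $T\in H^1([0,1];L^2)$ from $T_A$ to $T_B$.
\end{lem}

This is a change of variables, which we carry out in Appendix \ref{s:app}.

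Write $\rightharpoonup$ for weak convergence in $L^2$. A bounded sequence of nondecreasing functions in $L^2$ converges weakly if and only if it converges almost everywhere. (For the forward implication, bound the value at a continuity point of the limit by the averages over short intervals on either side.) In particular, the hypotheses of Theorem \ref{t:main} give $a^N\rightharpoonup T_A$ and $b^N\rightharpoonup T_B$.

Let $P_N:L^2\to\R^N$ be the orthogonal projection, which averages over cells. Set
\[
\eps_N=N^{-1/4}+|\alpha_N-\alpha|^{1/2},\qquad
\cS_N=\{c\in\R^N:\ c_1\ge\eps_N,\ \ c_{i+1}-c_i\ge\eps_N/N\text{ for }i<N\}.
\]
The set $\cS_N$ is convex, and $P_N\cQ+\cS_N\subset\cS_N\subset\cC$. We say that a sequence $q^N\in\R^N$ is \emph{well spaced with limit $T\in\cQ$} if $q^N\rightharpoonup T$ and $q^N-P_NT\in\cS_N$. The bound \eqref{e:lip} will reduce Theorem \ref{t:main} to such sequences.

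\subsection{Convergence of the action}

\begin{lem}\label{l:pot}
\leavevmode
\begin{enumerate}
\item If $q^N\in\cC$ and $q^N\rightharpoonup T$, possibly along a subsequence, then $T\in\cQ$ and $\liminf\cU_N(q^N)\ge\cU(T)$.
\item There is a sequence $\eta_N\to0$ such that $\cU_N(P_NT+c)\le(1+\eta_N)\,\cU(T)+\eta_N$ for all $T\in\cQ$ and $c\in\cS_N$.
\item $\cU_N=O(N^{1/2})$ uniformly on $\cS_N$.
\end{enumerate}
\end{lem}

\begin{proof}
For nondecreasing $T$ and $0<h<1$, put
\[
G_h(T)=\int_0^{1-h}\Big(\frac{T(s+h)-T(s)}h\Big)^{-2}\rd s,\qquad G_0(T)=\int_0^1T'(s)^{-2}\,\rd s.
\]
Grouping the pairs $i<j$ according to $m=j-i$, we can write the first term of $\cU_N(q)$ as
\begin{equation}\label{e:zeta}
\sum_{m=1}^{N-1}\frac{G_{m/N}(q)}{2m^2},\qquad\text{and we note that}\qquad\sum_{m=1}^\infty\frac1{2m^2}=\frac{\pi^2}{12}.
\end{equation}
Jensen's inequality for the convex decreasing function $r\mapsto r^{-2}$ gives
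\begin{equation}\label{e:jensen}
G_{nh}(T)\le G_h(T)\le G_0(T)\quad(n\in\mathbb N,\ nh<1),\qquad G_{m/N}(P_NT)\le G_{m/N}(T).
\end{equation}
Indeed, a difference quotient of step $nh$ is an average of $n$ quotients of step $h$. A quotient of step $h$ is at least the average of $T'$ over its interval. A quotient of $P_NT$ of step $m/N$ is a cell average of the corresponding quotients of $T$.

(1) Each $q^N$ is increasing with at most one negative coordinate, so $T\in\cQ$. Fix $m$ and $h$, and let $h_N$ be the largest multiple of $m/N$ not exceeding $h$. By \eqref{e:jensen} and the monotonicity of $q^N$, for large $N$,
\[
G_{m/N}(q^N)\ge G_{h_N}(q^N)\ge(h_N/h)^2\,G_h(q^N).
\]
Fatou's lemma, applied as $N\to\infty$ and then as $h\to0$, gives $\liminf G_{m/N}(q^N)\ge G_0(T)$. Now apply Fatou's lemma to the sum \eqref{e:zeta} and to the third term of $\cU_N$, and discard the second term.

(2) Adding $c$ increases all gaps, so by \eqref{e:zeta} and \eqref{e:jensen} the first term is at most $\frac{\pi^2}{12}G_0(T)$. The second is at most $1/(N\eps_N^2)\le N^{-1/2}$. If $\alpha>0$, the third is at most $\frac14\alpha_N^2\int T^{-2}$ by Jensen's inequality. If $\alpha=0$, it is at most $\alpha_N^2/\eps_N^2\le\alpha_N$.

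(3) On $\cS_N$ we have $G_{m/N}\le\eps_N^{-2}$, and all coordinates are at least $\eps_N$. Hence $\cU_N=O(\eps_N^{-2})$.
\end{proof}

\begin{prop}\label{p:action}
If $a^N$ and $b^N$ are well spaced with limits $T_A$ and $T_B$, then
\[
\cA_N(a^N,b^N)-\|a^N-b^N\|^2\longrightarrow\cA_\infty-\|T_A-T_B\|^2\quad\text{in }[0,\infty].
\]
\end{prop}

\begin{proof}
On $H^1([0,1];L^2)$, consider
\[
K(T)=\int_0^1\|\dot T_t\|^2\,\rd t-\|T_1-T_0\|^2=\int_0^1\|\dot T_t-(T_1-T_0)\|^2\,\rd t.
\]
This functional is weakly lower semicontinuous, does not increase under $P_N$, and is unchanged when an affine function of $t$ is added to $T$. By \eqref{e:AN} and \eqref{e:lagr}, the two sides of the claim are the infima of $K+\int\cU_N$ and $K+\int\cU$.

For the upper bound, let $T$ be admissible in \eqref{e:lagr}, and set
\[
T^N_t=P_NT_t+(1-t)(a^N-P_NT_A)+t(b^N-P_NT_B)\in P_NT_t+\cS_N.
\]
This is a path from $a^N$ to $b^N$ with $K(T^N)\le K(T)$. By Lemma \ref{l:pot}(2), $\limsup\int_0^1\cU_N(T^N_t)\,\rd t\le\int_0^1\cU(T_t)\,\rd t$.

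For the lower bound, we may pass to a subsequence along which the left-hand side tends to its lower limit, and assume that this limit is finite. Paths $T^N$ that are optimal to within $1/N$ are then bounded in $H^1([0,1];L^2)$, so a further subsequence converges weakly to some $T$. In particular $T^N_t\rightharpoonup T_t$ for every $t$, and $T$ is admissible in \eqref{e:lagr}. We have $\liminf K(T^N)\ge K(T)$. Lemma \ref{l:pot}(1) and Fatou's lemma give $\liminf\int_0^1\cU_N(T^N_t)\,\rd t\ge\int_0^1\cU(T_t)\,\rd t$.
\end{proof}

\subsection{Boundary terms and conclusion}

\begin{prop}\label{p:log}
Let $C=A$ or $B$. If $q^N$ is well spaced with limit $T=T_C$, then
\[
\cH_N(q^N)\longrightarrow\iint_{r<s}\log\big(T(s)^2-T(r)^2\big)\,\rd r\,\rd s+\alpha\int_0^1\log T(s)\,\rd s=\Sigma(\hn_C)+\alpha\,\hn_C(\log|z|).
\]
\end{prop}

\begin{proof}
The equality follows from the definition of the profile, and the integrals converge absolutely by the hypotheses on $\hn_C$. Write the two sums in $\cH_N(q^N)$ as integrals of step functions over $\Omega_N=\bigcup_{i<j}\Lambda_i\times\Lambda_j$ and over $(0,1)$. The positive parts of the integrands are uniformly integrable because $q^N$ is bounded in $L^2$. Since $q^N\to T$ almost everywhere, Fatou's lemma gives the upper bound.

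For $i<j$, the number $q^N_j\pm q^N_i$ is at least the average of $T(s)\pm T(r)$ over $(r,s)\in\Lambda_i\times\Lambda_j$. By concavity of the logarithm, the first term of $\cH_N(q^N)$ is at least $\iint_{\Omega_N}\log(T(s)^2-T(r)^2)$, which tends to the integral over $\{r<s\}$. If $\alpha>0$, the second term is likewise at least $\alpha_N\int\log T$. If $\alpha=0$, it is at least $\alpha_N\log\eps_N$, which tends to $0$ since $\alpha_N\le\eps_N^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By $W$-invariance we may take $x=\sqrt{\beta N}a$ and $y=\sqrt{\beta N}b$, except for the signs of the first coordinates in type $D$. By \eqref{e:lip} and the symmetry of $J$, changing $a$ or $b$ by $o(1)$ in $L^2$ changes both $N^{-2}\log J$ and $(a,b)$ by $o(1)$. Reversing the sign of $a_1$ moves $a$ by at most $2\|a\|/\sqrt N$, and similarly for $b$, so these signs can be ignored.

For fixed $M$ we have $a\wedge M\to T_A\wedge M$ in $L^2$. Hence $a\wedge M_N\to T_A$ in $L^2$ if $M_N\to\infty$ slowly enough. Since also $P_NT_A\to T_A$, the vector with coordinates
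\[
(P_NT_A)_i+(a_i-M_N)_++\eps_N(1+i/N)
\]
is within $o(1)$ of $a$ in $L^2$. We replace $a$ by this vector and treat $b$ in the same way. Both sequences are now well spaced, with limits $T_A$ and $T_B$.

By \eqref{e:scale} and Lemma \ref{l:pot}(3), we have $R=O(N^{5/4})$ in Theorem \ref{t:finite}, and $\log|W|=O(N\log N)$. That theorem, \eqref{e:scale} and \eqref{e:AN} give
\begin{equation}\label{e:final}
\begin{split}
\frac1{N^2}\log J_{k,x}(y)={}&\frac\beta2\Big[2(a,b)-\big(\cA_N(a,b)-\|a-b\|^2\big)-\cH_N(a)-\cH_N(b)\Big]\\
&-\frac1{N^2}\log\big(c_k(\beta N)^\kappa\big)+O(N^{-1/4}).
\end{split}
\end{equation}

Put $\ell(r)=r\log r-r$ and $\lambda=\beta N/2$, so that $\ell(\lambda r)=\lambda\ell(r)+\lambda r\log\lambda$. Stirling's formula in \eqref{e:selberg} gives
\begin{align*}
-\log c_k&=\kappa\log2+\sum_{j=1}^N\Big[\ell\big(\lambda\tfrac jN\big)+\ell\big(\lambda(\alpha_N+\tfrac jN)\big)\Big]+O(N\log N)\\
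&=\kappa\log(\beta N)+\frac{\beta N^2}2\int_0^1\big[\ell(s)+\ell(\alpha+s)\big]\,\rd s+o(N^2).
\end{align*}
As $\ell$ has the primitive $\frac12r^2\log r-\frac34r^2$, the second line of \eqref{e:final} tends to $-\fC(\alpha,\beta)$.

By \eqref{e:lip} and Proposition \ref{p:log}, every term of \eqref{e:final} other than $\cA_N(a,b)$ is bounded. So $\cA_N(a,b)$ is bounded too, and $\cA_\infty<\infty$ by Proposition \ref{p:action}. Now insert Propositions \ref{p:action} and \ref{p:log} into \eqref{e:final} and use
\[
2(a,b)+\|T_A-T_B\|^2=\hn_A(z^2)+\hn_B(z^2)+2\Delta_N.
\]
This proves \eqref{e:main}.

For the last assertion, return to the original sequences and suppose, say, that $\|a\|\to\|T_A\|$. Then $a\to T_A$ strongly while $b\rightharpoonup T_B$, so $\Delta_N\to0$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l:lagr}}\label{s:app}

\emph{Potential terms.} Let $T\in\cQ$ be the profile of $\hn$, and let $\nu$ be the law of $T$, with distribution function $F$. If $\nu$ has an atom, then $T'=0$ on an interval and $\cU(T)=\infty$. Otherwise $F(T(s))=s$. By the differentiation theorem for measures, $F'$ exists in $(0,\infty]$ $\nu$-almost everywhere, and it is infinite almost everywhere with respect to the singular part of $\nu$. Thus $1/T'(s)=F'(T(s))$ for almost every $s$, and $\int(T')^{-2}\rd s=\int(F')^2\rd\nu$. This is infinite unless $\hn$ has a density $\hr$. In that case $F'=2\hr$ almost everywhere on $(0,\infty)$, so $\int(F')^2\rd\nu=4\int_\R\hr^{\,3}$ and
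\begin{equation}\label{e:potential}
\cU(T)=\int_\R\Big(\frac{\pi^2}3\hr^{\,3}+\frac{\alpha^2}4\frac{\hr}{z^2}\Big)\,\rd z.
\end{equation}

\emph{Kinetic term.} We use two standard facts about the quadratic Wasserstein distance $W_2$. First, on the line it is the $L^2$ distance between quantile functions \cite[Theorem 6.0.2]{AGS}. For symmetric measures it is therefore the $L^2$ distance between profiles. Second, let $(\mu_t)_{0<t<1}$ be a weakly continuous curve of probability measures with finite second moments. It is $W_2$-absolutely continuous with square integrable speed if and only if it solves $\partial_t\mu+\partial_z(\mu u)=0$ for some $u$ with $\iint u_t^2\,\rd\mu_t\,\rd t<\infty$. The least possible value of this integral is then the integral of the squared speed \cite[Theorem 8.3.1]{AGS}.

Suppose that $(\hr,u)$ has finite action in \eqref{e:fluid}. Test the continuity equation against $f(z)=z^2/(1+\delta z^2)$, which is bounded, has bounded derivative, and satisfies $(f')^2\le4f$. This gives
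\[
\hr_t(f)^{1/2}\le\hn_A(z^2)^{1/2}+\int_0^1\|u_r\|_{L^2(\hr_r)}\,\rd r.
\]
Letting $\delta\to0$, we see that each $\hr_t$ has finite second moment. By the two facts above, the profiles form an $H^1$ curve from $T_A$ to $T_B$ with $\int\|\dot T_t\|^2\rd t\le\iint u^2\hr$. Together with \eqref{e:potential}, this shows that the infimum in \eqref{e:lagr} is at most $\cA_\infty$.

Conversely, suppose that $T$ has finite action in \eqref{e:lagr}, and replace $T_t(s)$ by $T_t(s)+\delta t(1-t)s$. This preserves the endpoints, does not increase $\cU(T_t)$, and changes the kinetic term by $O(\delta)$. The associated measures now have densities for every $0<t<1$. The two facts above provide a velocity $u$ with $\iint u^2\hr=\int\|\dot T_t\|^2\rd t$. Using \eqref{e:potential} and letting $\delta\to0$ gives the reverse inequality. \qed

\begin{thebibliography}{99}

\bibitem{ABB} L. Ambrosio, A. Baradat and Y. Brenier, \emph{$\Gamma$-convergence for a class of action functionals induced by gradients of convex functions}, Rend. Lincei Mat. Appl. \textbf{32} (2021), 97--108.

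\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{BLS} C. Bertucci, P.-L. Lions and P. E. Souganidis, \emph{Optimal control of the Dyson equation}, arXiv:2610.06460.

\bibitem{BD} M. Bou\'e and P. Dupuis, \emph{A variational representation for certain functionals of Brownian motion}, Ann. Probab. \textbf{26} (1998), 1641--1659.

\bibitem{BBMP} J. Bun, J.-P. Bouchaud, S. N. Majumdar and M. Potters, \emph{Instanton approach to large $N$ Harish-Chandra--Itzykson--Zuber integrals}, Phys. Rev. Lett. \textbf{113} (2014), 070201.

\bibitem{CL} E. C\'epa and D. L\'epingle, \emph{Diffusing particles with electrostatic repulsion}, Probab. Theory Related Fields \textbf{107} (1997), 429--449.

\bibitem{Dem} N. Demni, \emph{Radial Dunkl processes: existence, uniqueness and hitting time}, C. R. Acad. Sci. Paris, Ser. I \textbf{347} (2009), 1125--1128; expanded version, arXiv:0812.4269.

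\bibitem{Fol} H. F\"ollmer, \emph{An entropy approach to the time reversal of diffusion processes}, Stochastic differential systems, Lect. Notes Control Inf. Sci. \textbf{69}, Springer, 1985, 156--163.

\bibitem{GH} A. Guionnet and J. Huang, \emph{Large deviations asymptotics of rectangular spherical integral}, arXiv:2106.07146.

\bibitem{GZ} A. Guionnet and O. Zeitouni, \emph{Large deviations asymptotics for spherical integrals}, J. Funct. Anal. \textbf{188} (2002), 461--515; addendum, \textbf{216} (2004), 230--241.

\bibitem{HM} J. Huang and C. McSwiggen, \emph{Asymptotics of generalized Bessel functions and weight multiplicities via large deviations of radial Dunkl processes}, arXiv:2305.04131.

\bibitem{Leh} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 885--899.

\bibitem{Mac} I. G. Macdonald, \emph{Some conjectures for root systems}, SIAM J. Math. Anal. \textbf{13} (1982), 988--1007.

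\bibitem{MM} A. Maillard and J.-C. Mourrat, \emph{Efficient computation of the asymptotics of extensive-rank HCIZ integrals}, arXiv:2609.07771.

\bibitem{Mat} A. Matytsin, \emph{On the large-$N$ limit of the Itzykson--Zuber integral}, Nuclear Phys. B \textbf{411} (1994), 805--820.

\bibitem{Men} G. Menon, \emph{The complex Burgers equation, the HCIZ integral and the Calogero--Moser system}, text of a talk at CMSA, Harvard, 2017.

\bibitem{Ros98} M. R\"osler, \emph{Generalized Hermite polynomials and the heat equation for Dunkl operators}, Comm. Math. Phys. \textbf{192} (1998), 519--542.

\bibitem{Ros99} M. R\"osler, \emph{Positivity of Dunkl's intertwining operator}, Duke Math. J. \textbf{98} (1999), 445--463.

\bibitem{RV} M. R\"osler and M. Voit, \emph{Markov processes related with Dunkl operators}, Adv. in Appl. Math. \textbf{21} (1998), 575--643.

\end{thebibliography}

\end{document}
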